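\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Yb}{\overline{Y}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Kum}{\mathrm{Kum}}

\title{Forced Central Zeros for Abelian Surfaces with Quaternionic Multiplication and for Elliptic Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the newform $f$ of an abelian surface over $\Q$ of $\GL_2$-type with quaternionic multiplication detects the Shimura curve on which the surface lies. Under local hypotheses, and with finitely many exceptions, $L(g\times\Sym^2f,s)$ vanishes at the centre for weight $4$ forms $g$ on that curve, even when the root number is $+1$. We extend the result to elliptic curves: for $100\%$ of the elliptic curves $E/\Q$, the Rankin convolution of $E$ with a weight $3$ form determined by its discriminant vanishes at the centre.
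\end{abstract}

\section{Statement of the theorem}

Let $B$ be an indefinite quaternion division algebra over $\Q$, of discriminant $D$. Following [Di], we call an abelian surface $A/\Q$ a premodular QM-surface if $\End^0_{\Qb}(A)=B$ and $\End^0_\Q(A)$ is a quadratic field. This field is real, say $\Q(\sqrt d)$ with $d>1$ squarefree, and we say that $A$ has type $(D,d)$. We assume $d\mid D$, which is automatic when $\End_{\Qb}(A)$ is a maximal order.

Dieulefait proved in [Di] that $A$ is modular if it has good reduction at $3$. Serre's conjecture has since removed that condition (see [KW], [Ri]). Thus $A$ has a newform $f$ of weight $2$ and trivial character. But $A$ is also a rational point of the Atkin--Lehner quotient $X_D/w_d$ of a Shimura curve, and one would like to see this point in the analytic behaviour of $f$. For a CM point the answer is classical: the point gives a Heegner cycle, and a Rankin $L$-function has a zero because its sign is $-1$. We will show that points without CM also force central zeros, and that the sign does not account for them.

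Fix embeddings of $\Qb$ in $\mathbb{C}$ and in $\Qb_p$. We say that a prime $p\ge5$ is \emph{admissible} for a newform $g$ if it does not divide the level, $a_p(g)$ is a $p$-adic unit, and the mod $p$ representation of $g$ is irreducible.

\begin{teo}\label{teo:main}
Let $g$ be a newform of weight $4$ on $\Gamma_0(D)$ with $a_d(g)=d$ and $L(g,2)\ne0$, and let $p$ be admissible for $g$. Consider the premodular QM-surfaces of type $(D,d)$ that have good ordinary reduction at $p$, and bad reduction at no more than one prime dividing $D$. Outside finitely many $\Qb$-isogeny classes, the newform $f$ of such a surface satisfies
$$L(g\times\Sym^2f,3)=0.$$
If the reduction is good at every prime dividing $D$, the root number is $+1$, so this central zero has order at least $2$.
\end{teo}

When $d=D$, the condition $a_d(g)=d$ says that $g$ has root number $+1$, so it follows from $L(g,2)\neq0$. In section 4 we prove the corresponding theorems for elliptic curves. The main one requires no extra endomorphism and no level structure: it gives a central zero for a set of elliptic curves over $\Q$ of density one.\\

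Remarks: The conjectures of Beilinson, Bloch and Kato predict a central zero whenever there is a non-trivial cycle class (see [Bl], [BK]). Buhler, Schoen and Top tested this numerically on triple products of elliptic curves [BST]. Qiu has obtained central zeros of high order from the geometry of hyperelliptic Shimura curves [Qi]. Florit has studied how to recognise quaternionic multiplication from residual Galois representations [Fl]. We know of no earlier statement of the vanishing proved here.

The class that we attach to a point is not new. At a CM point it is a generalized Heegner class [BDP], its Hodge realization is the normal function of a cusp form [Ha], and its weight $2$ version gives the self-points of [Wu]. Pairing a global class against an Euler system class is the method of Coates--Wiles and Kato, used for triple products in [DR]. The reciprocity laws that we need are those of [BSV] and [KLZ]. Our contribution is to show that the one local coordinate seen by these laws is non-zero at all but finitely many ordinary points.

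The result has limits. We do not determine the exceptional sets, and we do not remove the ordinarity hypothesis. By Faltings' theorem, theorem \ref{teo:main} has content only when $X_D/w_d$ has genus $0$ or $1$. In particular it does not settle the conjecture of [BFGR] that only finitely many types $(D,d)$ occur.

\section{The proof}

Galois representations have coefficients in a large finite extension $L$ of $\Q_p$, and $L(1)$ has Hodge--Tate weight $1$. For a newform $h$, let $T_h$ be the representation on which arithmetic Frobenius at $\ell$ has trace $a_\ell(h)$. If $h$ is ordinary of level prime to $p$, then $G_{\Q_p}$ preserves a line $T_h^+$ with unramified quotient $T_h^-$. The first three steps are written so that they also apply in section 4.\\

1) \emph{The class of a point.}

Let $Y$ be a smooth geometrically connected curve over a number field or a $p$-adic field $F$, and write $\Yb=Y_{\overline F}$. Let $\WW$ be a lisse $L$-sheaf on $Y$ with $H^0(\Yb,\WW)=0$. Let $U\subset H^1(\Yb,\WW)$ be a $G_F$-stable subspace, and put $R=U^\vee$. The Hochschild--Serre spectral sequence gives
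$$H^1(Y,R\otimes\WW)=\Hom_{G_F}\big(U,H^1(\Yb,\WW)\big).$$
Let $Z$ be the class corresponding to the inclusion of $U$. For $x\in Y(F)$ we put
$$z_x=x^*Z\in H^1(F,R\otimes\WW_x).$$
This is compatible with extending $F$, with shrinking $Y$, and with passing to a finite cover on which $\WW$ still has no geometric sections.

Here is a concrete description. Let $\pi=\pi_1(\Yb,x)$, and let $E_x$ be the space of continuous cocycles $\pi\to\WW_x$ whose class lies in $U$. The coboundary map $\partial$ gives an exact sequence
$$0\to\WW_x\to E_x\to U\to0. \eqno(2.1)$$
The group $\pi\rtimes G_F$ acts on $E_x$, and $\gamma c-c=\partial(c(\gamma))$ for $\gamma\in\pi$. So, up to sign, (2.1) represents $Z$, and its restriction to $G_F$ represents $z_x$.\\

2) \emph{The class at $p$.}

In this step $F$ is a finite extension of $\Q_p$, with $p\ge5$. The curve $Y$ is a geometrically connected component of a fine moduli curve with level structure prime to $p$. It classifies either elliptic curves, or abelian surfaces with an action of a maximal order $\cO\subset B$, where $p\nmid D$.

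The smooth model of $Y$ carries a $p$-divisible group $\mathcal G$ of height $2$ and dimension $1$. In the quaternionic case it is cut out by an idempotent of $\cO\otimes\Z_p=M_2(\Z_p)$. Let $\VV$ be its Tate module and let $\WW=\Sym^k\VV\otimes L$, with $k\ge1$. We call $x\in Y(F)$ ordinary if its fibre has good ordinary reduction. The \'etale quotient of $\mathcal G_x$ then gives an unramified quotient $\WW_x^-$ of $\WW_x$, of rank one.

\begin{prop}\label{prop:local}
Suppose that $U$ lies in the image of $H^1_c(\Yb,\WW)$, and that on the inertia group there is an exact sequence $0\to L(1)\to R\to L(-k)\to0$.

(a) For every $x\in Y(F)$, the class $z_x$ is de Rham.

(b) For all but finitely many ordinary $x\in Y(F)$, the image $z'_x$ of $z_x$ in $H^1(F,R\otimes\WW_x^-)$ is non-zero.
\end{prop}

\begin{proof}
(a) The space of all cocycles $\pi\to\WW_x$ is the relative cohomology $H^1(\Yb,x;\WW)$. By the hypothesis on $U$, the image of $H^1_c(\Yb-x,\WW)$ in this space contains $E_x$. Let $\phi:\mathcal W\to Y-x$ be the $k$-fold fibre power of the universal family. Then $\WW$ is a summand of $R^k\phi_*L(k)$. The base is an affine curve, so the Leray spectral sequence with compact supports degenerates. Hence $E_x$ is a subquotient of $H^{k+1}_c(\mathcal W_{\overline F},L(k))$, which is de Rham by [Ki].

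(b) The ordinary points form a compact subset of $Y(F)$, so it is enough to work near one of them, $x_0$. Let $K$ be the completed maximal unramified extension of $F$. Let $I=G_K$, and let $C$ be the completion of $\overline K$.

The completion of the smooth model along $x_0$, over $\cO_K$, has ring $\cO_K[[t]]$ with $t(x_0)=0$. Over this ring $\mathcal G$ is an extension of $\Q_p/\Z_p$ by $\mu_{p^\infty}$. For $j=1,2$, let $\DD_j$ be the disc $|t|\le|p|^j$ over $K$. On $\DD_1$ we get a surjection $\WW\to L$. It takes $Z$ to a class $Z'\in H^1(\DD_1,R)$, whose value $Z'(x)$ at $x$ is the restriction of $z'_x$ to $I$.

We first show that \emph{$Z'$ is non-zero on $\DD_{2,C}$.} Let $\omega$ be the sheaf of invariant differentials of the dual of $\mathcal G$. The Hodge--Tate map $\VV\to\omega\otimes\widehat\cO$ on the pro-\'etale site induces Faltings' map
$$ES:H^1(\Yb,\Sym^k\VV)\otimes C\longrightarrow H^0(Y_C^{\rm an},\omega^k\otimes\Omega^1)(-1).$$
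Its kernel is a sum of copies of $C(k)$ (see [Fa], and [CHJ], [RC] for this formulation on Shimura curves and on modular curves). Now $-1$ is a Hodge--Tate weight of $U$, so some $u\in U$ has $ES(u)\ne0$. Since $Y_C$ is connected, $ES(u)$ is non-zero on $\DD_{2,C}$.

On that disc the Hodge--Tate map kills the Tate module of $\mu_{p^\infty}$. So the restriction of $ES(u)$ depends only on the image of $u$ in $H^1(\DD_{2,C},L)$. This image is therefore non-zero, and it is the contraction of $Z'$ with $u$.

We now compute $Z'$ by Kummer theory. Put $s=t/p^2$ and $M=ps\,\cO_C\langle s\rangle$. Then $\log$ and $\exp$ are inverse bijections between $1+M$ and $M$. The disc $\DD_{1,C}$ has trivial Picard group. Hence $H^1(\DD_{1,C},\Z_p(1))$ is the $p$-adic completion of the group of units of $C\langle t/p\rangle$ with value $1$ at $x_0$. These units restrict to elements of $1+M$, and $M$ is $p$-adically complete. So the logarithm gives a $\Z_p$-linear, $I$-equivariant map
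$$\lambda:H^1(\DD_{1,C},\Z_p(1))\longrightarrow M.$$
The restriction of a class $\xi$ to $\DD_{2,C}$ is the Kummer class $\Kum(\exp\lambda(\xi))$, because the elements of $\exp(p^nM)$ are $p^n$-th powers.

Apply $\lambda$ to the restriction of $Z'$ to $\DD_{1,C}$. We obtain an element of $(M\otimes_{\Z_p}R(-1))^I$. By Tate's theorem [Ta], $C(-k-1)^I=0$ and $C^I=K$. So this element is $\sum h_i\otimes e_i$, where the $e_i$ form a $\Q_p$-basis of the subspace $L\subset R(-1)$ and $h_i\in sK\langle s\rangle$. After scaling the $e_i$ we may assume $h_i\in M$.

A class on $\DD_2$ is determined by its restriction to $\DD_{2,C}$ and its value at $x_0$. Therefore, for $x\in\DD_2(K)$,
$$Z'(x)=Z'(x_0)+\sum_i\Kum(\exp h_i(x))\otimes e_i. \eqno(2.2)$$
Since $Z'$ is non-zero on $\DD_{2,C}$, some $h_i$ is non-zero, hence non-constant.

The map $\Kum\circ\exp:p\cO_K\to H^1(K,\Q_p(1))$ is injective. So is $H^1(K,L(1))\to H^1(K,R)$, because $L(-k)^I=0$. By (2.2), the equation $Z'(x)=0$ therefore determines every $h_i(x)$. A non-constant element of $K\langle s\rangle$ takes a given value only finitely many times, and (b) follows.
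\end{proof}

3) \emph{Global duality.}

Let $k\in\{1,2\}$. Let $f$ be a newform of weight $2$ and trivial character, and let $g$ be a newform of weight $k+2$ with real coefficients. Assume that both are ordinary, of level prime to $p$. Put
$$R=T_g(-k),\qquad V=R\otimes T_f^{\otimes k},\qquad V^\pm=R^\pm\otimes T_f^{\otimes k},$$
where $R^\pm=T_g^\pm(-k)$. Then $V^\vee(1)\cong V$, and $V$ is pure of weight $-1$. We will use a line in $V^-$ and a rank one quotient of $V^+$:
$$N=R^-\otimes(T_f^+)^{\otimes k}\subset V^-,\qquad V^+\twoheadrightarrow Q=R^+\otimes(T_f^-)^{\otimes k}.$$
The explicit reciprocity laws enter through the following known statement.

\begin{teo}[{[BSV], [Hs], [KLZ]}]\label{teo:rec}
Assume that $p$ is admissible for $g$ and that one of the following holds.

(i) $k=2$, the form $g$ has squarefree level and trivial character, all finite local root numbers of $g\times f\times f$ are $+1$, and $L(g\times f\times f,3)\ne0$.

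(ii) $k=1$, the prime $p\ge7$ is also admissible for $f$, and $L(g\times f,2)\ne0$.

Then there is a class $\kappa\in H^1(\Q,V)$ whose image in $H^1(\Q_p,V^-)$ comes from a non-zero class $\kappa_N\in H^1(\Q_p,N)$.
\end{teo}

Let us explain how this is read off from the references. They construct a class over the Hida families through the given forms: the balanced diagonal class in case (i), and the Beilinson--Flach class in case (ii). At $p$, its projection to $V^-$ comes from $N$. Perrin-Riou's logarithm sends this component to the $p$-adic $L$-function in which $g$ dominates, up to a non-zero factor ([BSV], Theorem A, and [KLZ], Theorem B).

That function is non-zero at our weights. In case (i) this is Theorem A of [Hs], with the test vectors chosen there. In case (ii) it is Hida's interpolation formula, and the missing bad Euler factors are harmless by temperedness. The forms are $p$-distinguished because $p\ge5$. There is no exceptional zero, because $V$ is crystalline and pure of weight $-1$. Hence the $N$-component specializes to a non-zero class. The specialized global class takes values in a finite sum of copies of $V$, and we project to a suitable copy.

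\begin{prop}\label{prop:dual}
Under the hypotheses of theorem \ref{teo:rec}, let $z\in H^1(\Q,V)$ be de Rham at $p$. Then the image of $z$ in $H^1(\Q_p,R\otimes(T_f^-)^{\otimes k})$ is zero.
\end{prop}

\begin{proof}
The representation $V^-$ is crystalline with Hodge--Tate weights $\le0$. Its Frobenius eigenvalues are Weil numbers of odd weight. The dimension formulas of [BK] then give $H^1_g(\Q_p,V^-)=0$. So the localization of $z$ at $p$ comes from a class in $H^1(\Q_p,V^+)$. Let $z_Q$ be the image of that class in $H^1(\Q_p,Q)$. It suffices to show that $z_Q=0$.

For $\ell\ne p$ we have $H^0(\Q_\ell,V)=0$, by temperedness and local-global compatibility [Ca]. Local duality and the Euler characteristic formula give $H^1(\Q_\ell,V)=0$. The local Tate pairings of two global classes have sum zero, so $\langle\kappa,z\rangle_p=0$.

The Hodge--Tate weights of $V^+$ are $\ge1$. So $V^+$ is isotropic, and $V^-=(V^+)^\vee(1)$. The line $N$ has weight $0$, and $Q$ is the only constituent of $V^+$ of weight $1$. Hence $N\hookrightarrow V^-$ is dual to $V^+\twoheadrightarrow Q$, and
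$$0=\langle\kappa,z\rangle_p=\langle\kappa_N,z_Q\rangle.$$
By purity, the characters $N$ and $Q$ are neither trivial nor cyclotomic. Thus $H^1(\Q_p,N)$ and $H^1(\Q_p,Q)$ are lines in perfect duality. As $\kappa_N\ne0$, we get $z_Q=0$.
\end{proof}

4) \emph{Proof of theorem \ref{teo:main}.}

Fix a maximal order $\cO$, and let $\mathfrak d$ be its two-sided ideal of reduced norm $d$. Fix $n\ge3$ prime to $pD$. Let $X(n)/\Q$ be the moduli curve of surfaces $\mathcal A$ with $\cO$-action and full level $n$ structure. Let $\Gamma$ be the finite group of its automorphisms generated by $(\cO/n\cO)^\times/\pm1$ and by $\mathcal A\mapsto\mathcal A/\mathcal A[\mathfrak d]$. The quotient is $X_D/w_d$, and $\Gamma$ is transitive on the geometric components of $X(n)$.

A fixed point of a non-trivial element of $\Gamma$ has a non-scalar $\cO$-linear endomorphism, so it is a CM point. Let $Y\subset X_D/w_d$ be the complement of the images of these finitely many points.

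Let $\WW$ be the sheaf of $\cO$-linear endomorphisms of trace zero of $V_p\mathcal A$, tensored with $L(1)$. On $X(n)$ it is isomorphic to $\Sym^2\VV\otimes L$. Transport along isogenies makes it $\Gamma$-equivariant, so it descends to $Y$.

Consider the $g$-part $U$ of the $(\cO/n\cO)^\times$-invariants in $H^1(X(n)_{\Qb},\WW)$. By the Jacquet--Langlands correspondence and [Ca], it is two-dimensional, with $U^\vee\cong T_g(-2)=R$. A uniformizer of $B\otimes\Q_\ell$, for $\ell\mid D$, acts on it by $a_\ell(g)/\ell$. Since $a_d(g)=d$, the space $U$ is fixed by $\Gamma$. It therefore embeds in $H^1(\Yb,\WW)$, and also in the cohomology of each component of $X(n)$.

Now let $A$ be as in the theorem, and let $\chi\in\End^0_\Q(A)$ satisfy $\chi^2=d$. The group $G_\Q$ acts on $B$ through conjugation by torsion elements of $\Q(\chi)^\times/\Q^\times$. As $\Q(\chi)$ is real, these are $1$ and $\chi$. All maximal orders of $B$ are conjugate, so we may assume $\chi\in\cO$. Then $\chi$ generates $\mathfrak d$ and normalizes $\cO$. Thus $\cO$ is Galois stable, and after a $\Q$-isogeny we have $\End_{\Qb}(A)=\cO$.

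Each Galois conjugate of $A$, with its $\cO$-action, is the target of an $\cO$-linear isogeny from $A$ equal to $1$ or $\chi$. The kernel of $\chi$ is $A[\mathfrak d]$, so $A$ defines a point $x\in Y(\Q)$. Transport along $\chi\in B$ is the identity on $\End_B(V_pA)$. Hence the Galois action on $\WW_x$ is the one induced by $V_pA$. Restriction to an eigenspace of $\chi$ identifies $\End_B(V_pA)\otimes L$ with $\End(T_f)$. So $\WW_x\cong\Sym^2T_f$, and step 1 gives
$$z_x\in H^1(\Q,R\otimes\Sym^2T_f)\subset H^1(\Q,V).$$

Let $F$ be a finite extension of $\Q_p(\mu_n)$ containing all extensions of $\Q_p$ of degree at most $|\Gamma|$. It does not depend on $A$, and $x$ lifts to an ordinary $F$-point of a component of $X(n)$. By proposition \ref{prop:local}, $z_x$ is de Rham at $p$. Outside a finite set of points $x$, its image in $H^1(\Q_p,R\otimes(T_f^-)^{\otimes2})$ is non-zero. For these $x$, proposition \ref{prop:dual} shows that hypothesis (i) of theorem \ref{teo:rec} fails.

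The local root number of $g\times f\times f$ is $+1$ at infinity, because the weights $(4,2,2)$ are unbalanced. It is also $+1$ at every prime where $g$ or $f$ is unramified [Pr]. By our hypothesis on $A$, at most one prime remains. If the local sign there is $-1$, the global sign is $-1$. Otherwise all local signs are $+1$, and (i) can fail only through the $L$-value. In both cases $L(g\times f\times f,3)=0$. We conclude from
$$L(g\times f\times f,s)=L(g\times\Sym^2f,s)\,L(g,s-1)$$
and $L(g,2)\ne0$. If $A$ has good reduction at all primes dividing $D$, then $g\times f\times f$ and $g$ both have root number $+1$. So does $g\times\Sym^2f$. \qed

\section{An example}

Take $D=d=6$ and
$$g=\big(\eta(z)\eta(2z)\eta(3z)\eta(6z)\big)^2=q-2q^2-3q^3+4q^4+6q^5+6q^6-16q^7+\cdots$$
This form is positive on the imaginary axis, so $L(g,2)>0$. It is ordinary at $7$. If it were reducible modulo $7$ we would have $a_5\equiv1+5^3$, since the level is squarefree. This is false, so $7$ is admissible. We check that the theorem gives infinitely many zeros of order at least $2$.

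The curve $X_6$ is $t^2+y^2+3=0$, with $w_6(t,y)=(t,-y)$. The points $t=0$ and $t=\infty$ have CM by $\Z[\mu_3]$ and $\Z[i]$. By the descent criterion of [BFGR], a non-CM value $t\in\Q$ comes from a surface of type $(6,6)$ exactly when $B\cong(-t^2-3,6)_\Q$. As $B\cong(-1,6)_\Q$, this asks for a rational point on the quadric
$$t^2+3=u^2-6v^2.$$
The quadric contains $(t,u,v)=(0,3,1)$, so it satisfies weak approximation.

Let $\ell\in\{2,3,7\}$. Choose $P\in X(5)$ above $t=0$ if $\ell=2,7$, and above $t=\infty$ if $\ell=3$. By complex multiplication, $P$ is defined over $\Q_\ell^{\rm ur}$, and Frobenius moves it by an element of $\Gamma$. So $P$ is a $\Q_\ell$-point of an unramified twist of $X(5)$. The image of the nearby points of this twist contains a non-empty open set $\Omega_\ell\subset\Q_\ell$. Taking them close enough to $P$, we ensure that $t^2+3$ has the form $u^2-6v^2$ over $\Q_\ell$ for $t\in\Omega_\ell$. For $\ell=7$, which splits in $\Z[\mu_3]$, we also ensure that they are ordinary.

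Weak approximation now gives surfaces $A$ of type $(6,6)$ for infinitely many $t$ lying in all three sets $\Omega_\ell$. Over $\Q_\ell^{\rm ur}$, such an $A$ is a quadratic twist of a QM-surface with rational $5$-torsion, and the latter has good reduction. After a global quadratic twist, $A$ has good reduction at $2$ and $3$, and good ordinary reduction at $7$. By Ohta's open image theorem [Oh], a non-CM isogeny class contains only finitely many quadratic points of $X_6$. Hence, for infinitely many $\Qb$-isogeny classes of surfaces of type $(6,6)$,
$$\mathrm{ord}_{s=3}\,L(g\times\Sym^2f,s)\ge2.$$

\section{Generalization}

Every elliptic curve lies on a modular curve that has a cusp form of weight $3$. For $\delta\in\Q^\times$, let $Y_\delta$ be the affine curve $-4a^3-27b^2=\delta$, with the family $y^2=x^3+ax+b$ over it. For a prime $\ell\ge5$ at which $\delta$ is a unit, put
$$b_\ell(\delta)=\sum_{(a,b)\in Y_\delta(\F_\ell)}\ \sum_{x\in\F_\ell}\left(\frac{x^3+ax+b}{\ell}\right).$$

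\begin{lem}\label{lem:g}
There is a newform $g_\delta$ of weight $3$, with CM by $\Q(i)$, which is unramified with $a_\ell(g_\delta)=b_\ell(\delta)$ at all these primes. If $\VV$ is the Tate module of the family, then $U=H^1(\Yb_\delta,\VV\otimes L)$ equals the cohomology with compact supports, and $U^\vee\cong T_{g_\delta}(-1)$.
\end{lem}

\begin{proof}
The curve $Y_\delta$ has genus one and one puncture, where $a$ and $b$ have poles of orders $2$ and $3$. There the family is a ramified quadratic twist of a multiplicative one, so the local monodromy has no invariants or coinvariants. Hence $H^1_c=H^1$, the other cohomology groups vanish, and the Euler characteristic gives $\dim U=2$. Poincar\'e duality gives $U\cong U^\vee$.

For $\ell\ne p$ as above, $U$ is unramified at $\ell$. By the trace formula, geometric Frobenius has trace $b_\ell(\delta)$ on $U(-1)$.

The twelfth root $\eta^2$ of the discriminant is a modular form on $\Gamma(12)$. It gives a finite \'etale cover $Y(12)\to\Yb_\delta$ compatible with the families. By [Fa] and self-duality, $U$ is Hodge--Tate with weights $1$ and $-1$.

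Finally, $\sigma(a,b,x,y)=(a,-b,-x,iy)$ acts on $U$ with $\sigma^2=-1$, and the Galois conjugate of $\sigma$ is $\sigma^{-1}$. So $U$ is induced from a Hodge--Tate character of $G_{\Q(i)}$. The corresponding algebraic Hecke character gives $g_\delta$. The traces show that $g_\delta$ does not depend on $p$.
\end{proof}

The substitution $(a,b,x,y)\mapsto(u^4a,u^6b,u^2x,u^3y)$ identifies the families over $Y_\delta$ and $Y_{u^{12}\delta}$. So the form $g_\delta$ in the next theorem does not depend on the equation chosen for $E$.

\begin{teo}\label{teo:ell}
For an elliptic curve $E:y^2=x^3+ax+b$ over $\Q$, put $\delta=-4a^3-27b^2$.

(i) Let $p\ge17$ be a prime with $p\equiv1\pmod4$. Outside finitely many $j$-invariants, every $E$ with good ordinary reduction at $p$ satisfies
$$L(g_\delta\times E,2)=0.$$

(ii) This central value is zero for $100\%$ of the elliptic curves over $\Q$, ordered by the height $\max(4|a|^3,27b^2)$.

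(iii) If the minimal discriminant of $E$ is squarefree and prime to $6$, the root number is $+1$. Hence the zero has order at least $2$ for a positive proportion of all $E$.
\end{teo}

\begin{proof}
(i) Choose the equation minimal at $p$, so that $\delta\in\Z_p^\times$. As $p$ splits in $\Q(i)$, the form $g_\delta$ is ordinary. The two characters of $G_{\Q(i)}$ in $T_{g_\delta}$ are distinct modulo $p$ on inertia at $p$, so $p$ is admissible for $g_\delta$. By Mazur's isogeny theorem [Ma], $p$ is also admissible for the newform $f$ of $E$, outside finitely many $j$-invariants.

The point $(a,b)\in Y_\delta(\Q)$ gives a class $z\in H^1(\Q,V)$, with $k=1$. Over a fixed finite extension of $\Q_p$ all units of $\Z_p$ are twelfth powers, so there the family over $Y_\delta$ becomes the family over $Y_1$. Over a larger fixed field $F$, our point lifts to an ordinary point of $Y(12)$. Apply proposition \ref{prop:local} to $Y(12)$ and the space $U$ coming from $Y_1$. It shows that $z$ is de Rham at $p$. It also shows that, outside finitely many $j$-invariants, $z$ has non-zero image in $H^1(\Q_p,R\otimes T_f^-)$. By proposition \ref{prop:dual}, hypothesis (ii) of theorem \ref{teo:rec} fails. So the $L$-value is zero.

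(ii) For each $p\ge17$, more than half of the pairs $(a,b)$ modulo $p$ give ordinary curves. The curves that are bad or supersingular at $r$ given primes as in (i) therefore have upper density $O(2^{-r})$. The curves with a given $j$-invariant have density zero. Now let $r$ tend to infinity.

(iii) Let $\epsilon$ be the central character of $g_\delta$. At a prime $\ell$ of good reduction for $E$, the local root number is $\epsilon_\ell(-1)$.

At a bad prime $\ell$, the reduction is multiplicative and $v_\ell(\delta)\equiv1\pmod{12}$. The family over $Y_\delta$ is the twist of the one over $Y_1$ by the Kummer cocycle of $\delta^{1/12}$. So some element of inertia at $\ell$ acts on $U$ as $\sigma$, and $U$ has no inertia invariants. The local root number is again $\epsilon_\ell(-1)$.

The product over all primes is $\epsilon_\infty(-1)=-1$. The Hodge types $(3,0)$ and $(2,1)$ contribute $i^4i^2=-1$ at infinity. So the root number is $+1$. These curves have positive density by [BS].
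\end{proof}

Theorem \ref{teo:main} also has a direct analogue for the matrix algebra.

\begin{teo}\label{teo:isog}
Let $m$ be a prime, let $g$ be a newform of weight $4$ on $\Gamma_0(m)$ with $L(g,2)\ne0$, and let $p$ be admissible for $g$. Outside finitely many $j$-invariants, every elliptic curve $E/\Q$ with a rational $m$-isogeny and good ordinary reduction at $p$ satisfies $L(g\times\Sym^2E,3)=0$.
\end{teo}

\begin{proof}
Repeat step 4 of section 2, with $Y$ the complement of the elliptic points in $Y_0(m)$. The cover is obtained by adding a full level $n$ structure, with $n\ge3$ prime to $pm$, and $\Gamma=\GL_2(\Z/n\Z)/\pm1$. Take for $U$ the $g$-part of the parabolic cohomology. Only the prime $m$ can have local root number $-1$.
\end{proof}

Remark: For $m=5$ this can be checked by hand. The space $S_4(\Gamma_0(5))$ is spanned by $g=\eta(z)^4\eta(5z)^4$. It has $L(g,2)>0$, $a_2=-4$ and $a_7=6$, so $7$ is admissible. Let $f=\sum a_nq^n$ be the newform of $E$, of squarefree level $n_E$ prime to $5$, and write $f(z)f(5z)=\sum c(n)q^n$.

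By [HK], the vanishing of the central value makes this product orthogonal to $g$. So its trace to level $5$ is zero. The product is fixed by the Atkin--Lehner involutions at the primes dividing $n_E$, so the trace acts on it as $\sum_{e\mid n_E}e^{-1}U_e$. For the curves covered by the theorem we get
$$\sum_{e\mid n_E}\frac{c(e)}{e}=0,\qquad\text{where } c(e)=\sum_{r+5s=e}a_ra_s. \eqno(4.1)$$
We take coefficients from [Cr]. In conductor $11$ we have $c(11)=a_6+a_2=2-2=0$. The curve $y^2+y=x^3+x^2+20x-32$ has conductor $57$ and a point of order $5$. It gives $c(19)=-6$ and $c(57)=18$, and indeed $-6/19+18/57=0$. The curves of conductor $14$ have no $5$-isogeny, and for them the sum is $-1/7$.\\

Final Remark: Proposition \ref{prop:local} holds in every weight. Apply it with $k=10$, $p=11$ and Ramanujan's form $\Delta$. Outside finitely many $j$-invariants, every $E/\Q$ with good ordinary reduction at $11$ then has a non-zero class in the central Bloch--Kato Selmer group of $\Delta\otimes\Sym^{10}E$. The conjectures predict that this $L$-function of degree $22$ vanishes at its centre. We do not prove this, since we have no version of theorem \ref{teo:rec} for $k\ge3$.

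\section{Bibliography}

\noindent[BDP] Bertolini, M., Darmon, H. and Prasanna, K. ``Generalized Heegner cycles and $p$-adic Rankin $L$-series'', Duke Math. J. 162 (2013)\medskip

\noindent[BSV] Bertolini, M., Seveso, M. and Venerucci, R. ``Reciprocity laws for balanced diagonal classes'', Ast\'erisque 434 (2022)\medskip

\noindent[BS] Bhargava, M. and Shankar, A. ``Binary quartic forms having bounded invariants, and the boundedness of the average rank of elliptic curves'', Ann. of Math. 181 (2015)\medskip

\noindent[Bl] Bloch, S. ``Algebraic cycles and values of $L$-functions'', J. reine angew. Math. 350 (1984)\medskip

\noindent[BK] Bloch, S. and Kato, K. ``$L$-functions and Tamagawa numbers of motives'', The Grothendieck Festschrift I (1990)\medskip

\noindent[BFGR] Bruin, N., Flynn, V., Gonz\'alez, J. and Rotger, V. ``On finiteness conjectures for endomorphism algebras of abelian surfaces'', Math. Proc. Cambridge Philos. Soc. 141 (2006)\medskip

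\noindent[BST] Buhler, J., Schoen, C. and Top, J. ``Cycles, $L$-functions and triple products of elliptic curves'', J. reine angew. Math. 492 (1997)\medskip

\noindent[Ca] Carayol, H. ``Sur les repr\'esentations $\ell$-adiques associ\'ees aux formes modulaires de Hilbert'', Ann. Sci. \'Ec. Norm. Sup. 19 (1986)\medskip

\noindent[CHJ] Chojecki, P., Hansen, D. and Johansson, C. ``Overconvergent modular forms and perfectoid Shimura curves'', Doc. Math. 22 (2017)\medskip

\noindent[Cr] Cremona, J. ``Algorithms for modular elliptic curves'', 2nd ed., Cambridge Univ. Press (1997)\medskip

\noindent[DR] Darmon, H. and Rotger, V. ``Diagonal cycles and Euler systems II'', J. Amer. Math. Soc. 30 (2017)\medskip

\noindent[Di] Dieulefait, L. ``Modularity of abelian surfaces with quaternionic multiplication'', Math. Res. Lett. 10 (2003)\medskip

\noindent[Fa] Faltings, G. ``Hodge--Tate structures and modular forms'', Math. Ann. 278 (1987)\medskip

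\noindent[Fl] Florit, E. ``Non-split Cartan curves and a characterization of fake elliptic curves'', arXiv:2608.03934\medskip

\noindent[Ha] Hain, R. ``The Hodge--de Rham theory of modular groups'', in Recent advances in Hodge theory, Cambridge Univ. Press (2016)\medskip

\noindent[HK] Harris, M. and Kudla, S. ``The central critical value of a triple product $L$-function'', Ann. of Math. 133 (1991)\medskip

\noindent[Hs] Hsieh, M.-L. ``Hida families and $p$-adic triple product $L$-functions'', Amer. J. Math. 143 (2021)\medskip

\noindent[KW] Khare, C. and Wintenberger, J.-P. ``Serre's modularity conjecture I, II'', Invent. Math. 178 (2009)\medskip

\noindent[KLZ] Kings, G., Loeffler, D. and Zerbes, S. ``Rankin--Eisenstein classes and explicit reciprocity laws'', Camb. J. Math. 5 (2017); with corrigendum, arXiv:1503.02888\medskip

\noindent[Ki] Kisin, M. ``Potential semi-stability of $p$-adic \'etale cohomology'', Israel J. Math. 129 (2002)\medskip

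\noindent[Ma] Mazur, B. ``Rational isogenies of prime degree'', Invent. Math. 44 (1978)\medskip

\noindent[Oh] Ohta, M. ``On $\ell$-adic representations of Galois groups obtained from certain two dimensional abelian varieties'', J. Fac. Sci. Univ. Tokyo 21 (1974)\medskip

\noindent[Pr] Prasad, D. ``Trilinear forms for representations of $\GL(2)$ and local $\epsilon$-factors'', Compositio Math. 75 (1990)\medskip

\noindent[Qi] Qiu, C. ``Hyperelliptic Shimura curves and $L$-functions of central vanishing order at least 3'', arXiv:2509.06175\medskip

\noindent[Ri] Ribet, K. ``Abelian varieties over $\Q$ and modular forms'', in Modular curves and abelian varieties, Progr. Math. 224 (2004)\medskip

\noindent[RC] Rodr\'{\i}guez Camargo, J. E. ``$p$-adic Eichler--Shimura maps for the modular curve'', Compositio Math. 159 (2023)\medskip

\noindent[Ta] Tate, J. ``$p$-divisible groups'', Proc. Conf. Local Fields, Driebergen (1967)\medskip

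\noindent[Wu] Wuthrich, C. ``Self-points on elliptic curves'', Algebra Number Theory 3 (2009)

\end{document}
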